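\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\def\G{\Gamma}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\<{\langle}
\def\>{\rangle}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\C{\mathcal{C}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newenvironment{proof}{\par\medskip\noindent{\it Proof.}~}{\hfill $\square$\par\medskip}

\title{A Freiheitssatz for surface groups\\ with several added relators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cut a compact surface into pieces of negative Euler characteristic, and add $m$ arbitrary relators to its fundamental group. We show that, once at most $2m$ pieces are discarded, each component of what remains is $\pi_1$-injective in the quotient. For an orientable surface we also show that the relators kill at most $3m-1$ of the cutting curves. Both bounds are attained.
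\end{abstract}

\section{Introduction}

The Freiheitssatz of Magnus \cite{Mag} says that if a cyclically reduced word $R$ involves the generator $x_1$, then $x_2,\dots,x_n$ form a basis of a free subgroup of $\<x_1,\dots,x_n\mid R\>$. Nothing so explicit can hold for two relators, since $R$ and $Rx_2$ together kill $x_2$, whatever $R$ may be. Lyndon asked whether it is nevertheless always enough to omit one generator for each relator. His question was answered by Romanovskii.

\begin{Theorem}\label{rom}{\rm\cite{Rom}}
In a group given by $n$ generators and $m<n$ relators, some $n-m$ of the generators form a basis of a free subgroup.
\end{Theorem}

Extensions to other generating sets and to families of subgroups were obtained by Wilson \cite{Wil} and by Romanovskii and Wilson \cite{RW}.

There is a parallel one-relator theory in which the free group is replaced by the fundamental group of a surface $S$, and subsets of a basis by subsurfaces. Write $N(\a_1,\dots,\a_m)$ for the normal closure in $\pi_1(S)$ of closed curves $\a_1,\dots,\a_m$. Hempel \cite{Hem} determined when $N(\a)$ contains a power of a simple closed curve, and Howie proved the following Freiheitssatz.

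\begin{Theorem}\label{how}{\rm\cite[Proposition 3.10]{How}}
Suppose that a curve $\a$ on a closed oriented surface $S$ has positive geometric intersection number, but zero algebraic intersection number, with a simple closed curve $\b$. Then the fundamental group of each component of the complement of $\b$ embeds in $\pi_1(S)/N(\a)$.
\end{Theorem}

The condition on the algebraic intersection number cannot be dropped \cite{Err}. Howie and Saeed \cite{HS} showed that it is not needed if one cuts along two disjoint simple curves, each of which has positive geometric intersection number with $\a$.

These results on subsurfaces concern a single relator. In this paper we solve the analogue for surfaces of Lyndon's problem: given a decomposition of a surface and $m$ arbitrary relators, how many pieces must be omitted before the rest becomes injective? We have not found this question treated in the literature for $m\ge2$. Theorem \ref{rom} does not answer it directly. A presentation of $\pi_1(S)$ assembled from the pieces has a relator for every cutting curve, and there are usually more curves than pieces. Nor does ordinary homology, in which a piece can be invisible. The answer is also different from that for free groups.

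Throughout, $S$ is a compact connected surface of negative Euler characteristic, possibly non-orientable and possibly with boundary. A {\em decomposition} of $S$ is a finite set $\C$ of disjoint simple closed curves, including all components of $\partial S$, such that each surface obtained by cutting along $\C$ has negative Euler characteristic. These surfaces are the {\em pieces}. We fix closed curves $\a_1,\dots,\a_m$ with $m\ge1$, on which no conditions are imposed, and put
$$G=\pi_1(S)/N(\a_1,\dots,\a_m).$$
A set of pieces is {\em injective} if $\pi_1(Y)\to G$ is injective for each component $Y$ of the union in $S$ of those pieces.

\medskip\noindent{\bf Theorem \ref{main}}
{\it For any decomposition of $S$, one can discard at most $2m$ pieces so that the set of remaining pieces is injective.}

\medskip\noindent{\bf Theorem \ref{live}}
{\it If every curve of the decomposition has infinite order in the abelianization of $G$, then it is enough to discard at most $m$ pieces.}

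\medskip
The difference between the two statements comes from cutting curves that are killed. Killing two boundary curves of a pair of pants kills the third, so the effect of the relators can spread from piece to piece. The main point of the proof is to bound this spread in terms of $m$. The same estimate gives the following result, which for $m=1$ and closed surfaces is contained in Hempel's work.

\medskip\noindent{\bf Theorem \ref{curves}}
{\it At most $3m$ curves of any decomposition of $S$ have finite order in $G$. If $S$ is orientable, then at most $3m-1$ do.}

\medskip
The idea of counting dimensions over the skew fields of fractions of soluble quotients is taken from the work on Theorem \ref{rom} and its extensions \cite{Rom,RW}. We use the rational derived series, as in Harvey \cite{Har}. Deducing injectivity from homology is in the tradition of Stallings \cite{Sta} and of Cochran and Harvey \cite{CH}.

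In \S\ref{ring} we set up the coefficients and the criterion for injectivity. Theorem \ref{curves} is proved in \S\ref{dead}, and Theorems \ref{main} and \ref{live} in \S\ref{frei}. In \S\ref{ex} we show that the bounds $2m$, $m$ and $3m-1$ are attained, and that Theorem \ref{main} does not extend to cyclic splittings of limit groups.

\section{A division ring}\label{ring}

Put $G_0=G$, and let $G_{k+1}$ be the kernel of $G_k\to H_1(G_k;\Q)$. These subgroups are normal in $G$. Write
$$Q_k=G/G_k,\qquad Q=G\Big/\bigcap_k G_k.$$
Each $Q_k$ has a finite normal series with torsion-free abelian factors. The rational group algebra of such a group is an Ore domain \cite[Proposition 2.5]{COT}, so $\Q Q_k$ embeds in a division ring $D_k$.

Let $D$ be the ultraproduct of the $D_k$ along a non-principal ultrafilter. This is again a division ring. Any finite subset of $Q$ maps injectively to $Q_k$ for all large $k$. Hence the natural ring homomorphism $\Z Q\to D$ is injective, and we regard it as an inclusion.

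Let $X$ be a finite $2$-complex obtained from $S$ by attaching a $2$-cell along each $\a_j$, so that $\pi_1(X)=G$. A complex $Z$ with a map to $X$ has an induced regular cover $\hat Z$ with deck group $Q$, not necessarily connected. From now on $H_*(Z)$, with no coefficients shown, means the homology of
$$D\otimes_{\Z Q}C_*(\hat Z),$$
and similarly for pairs. These homology groups are left vector spaces over $D$, and all dimensions are taken over $D$.

Call a loop $\g$ in $Z$ {\em dead} if its image in $Q$ is trivial. A dead loop lifts to a loop in $\hat Z$, and so defines a class $[\g]\in H_1(Z)$. Changing the lift multiplies $[\g]$ by an element of $Q$, which will not matter to us.

\begin{Lemma}\label{null}
If $\g$ is a dead loop in $X$, then $[\g]=0$ in $H_1(X)$.
\end{Lemma}

\begin{proof}
Let $z\in C_1(\hat X)$ be the cycle carried by a lift of $\g$. Let $X_k$ be the cover of $X$ with fundamental group $G_k$, and let $z_k$ be the image of $z$ in $C_1(X_k)$. Every conjugate of $\g$ belongs to $G_{k+1}$, so $z_k$ is zero in $H_1(X_k;\Q)$. Choose a rational $2$-chain $y_k$ on $X_k$ with $\partial y_k=z_k$.

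Fix a lift to $\hat X$ of each of the finitely many $2$-cells of $X$. Then $y_k$ is a vector with entries in $\Q Q_k\subset D_k$, and its length does not depend on $k$. The sequence $(y_k)$ therefore defines an element $y$ of $D\otimes_{\Z Q}C_2(\hat X)$, and $\partial y=z$.
\end{proof}

Let $W$ be the kernel of $H_1(S)\to H_1(X)$. It is the image of $H_2(X,S)\cong D^m$, so
$$\dim W\le m.$$
By Lemma \ref{null}, $W$ contains the class of every dead loop in $S$, whether or not that loop lies in $N(\a_1,\dots,\a_m)$.

\begin{Lemma}\label{inj}
Let $Y\subset S$ be a compact connected subsurface with nonempty boundary. If $H_1(Y)\to H_1(X)$ is injective, then so is $\pi_1(Y)\to Q$, and hence so is $\pi_1(Y)\to G$.
\end{Lemma}

\begin{proof}
We may replace $Y$ by a finite graph onto which it deformation retracts. The first homology of a graph is its module of $1$-cycles. Since $\Z Q\subset D$, it follows that $H_1(\hat Y;\Z)\to H_1(Y)$ is injective.

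Any loop in $\hat Y$ projects to a dead loop in $Y$. Its class vanishes in $H_1(X)$ by Lemma \ref{null}, hence in $H_1(Y)$ by hypothesis, and hence in $H_1(\hat Y;\Z)$. Thus every component of the graph $\hat Y$ is a tree. The fundamental group of a component is the kernel of $\pi_1(Y)\to Q$, so this kernel is trivial.
\end{proof}

\section{Dead curves}\label{dead}

Let $\C$ be a decomposition of $S$, and let $C$ be the union of its curves. If $c\in\C$ has image $q$ in $Q$, then $H_*(c)$ is the homology of the map $D\to D$ given by multiplication by $q-1$. So $H_*(c)=0$ unless $c$ is dead, in which case $H_1(c)$ is one-dimensional and spanned by $[c]$.

Let $L$ be the image of $H_1(C)\to H_1(S)$, and put $\ell=\dim L$. As $L$ is spanned by classes of dead curves, we have
$$L\subset W,\qquad \ell\le m.$$

Call a piece {\em damaged} if it is adjacent to a dead curve of $\C$. Call it {\em dead} if its whole fundamental group has trivial image in $Q$. Every curve adjacent to a dead piece is dead. For a one-sided curve, which is covered twice by a boundary circle of the piece, this uses the fact that $Q$ is torsion-free.

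A {\em pants decomposition} is one in which every piece is a sphere with three holes. Any decomposition can be enlarged to a pants decomposition, using one-sided curves if necessary.

\begin{Proposition}\label{count}
Suppose that $\C$ is a pants decomposition with $e$ dead curves, $p$ dead pieces, and $r$ pieces that are damaged but not dead. Then
$$p+r\le 2\ell\qquad\mbox{and}\qquad e+r\le 3\ell.$$
The second inequality is strict if some dead curve is one-sided or lies in $\partial S$.
\end{Proposition}

\begin{proof}
Consider the exact sequence
$$H_2(S,C)\to H_1(C)\to H_1(S).$$
The middle term has dimension $e$. By excision, the first term is the direct sum of the spaces $H_2(P,\partial P)$ over all pieces $P$.

Relative to its boundary, a pair of pants $P$ has a cell structure with two edges and one $2$-cell. Up to units, the coefficients of the two edges in the boundary of the $2$-cell are $x-1$ and $y-1$, where $x,y\in Q$ are the images of a free basis of $\pi_1(P)$. Since $D$ is a division ring containing $\Z Q$, the space $H_2(P,\partial P)$ is one-dimensional if $P$ is dead, and zero otherwise. Hence $\dim H_2(S,C)=p$, and
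\begin{equation}\label{rank}
\ell\ge e-p.
\end{equation}

Now count the boundary circles of pieces that map onto dead curves. Each dead curve accounts for at most two of them, and for only one if it is one-sided or lies in $\partial S$. Each dead piece has three such circles, and each other damaged piece has at least one. Therefore
\begin{equation}\label{sides}
2e\ge 3p+r,
\end{equation}
with strict inequality if some dead curve is one-sided or lies in $\partial S$. Combining (\ref{rank}) and (\ref{sides}) gives
$$2\ell\ge 2e-2p\ge p+r,\qquad 3\ell\ge e+(2e-3p)\ge e+r,$$
and the last inequality is strict whenever (\ref{sides}) is.
\end{proof}

\begin{Theorem}\label{curves}
At most $3m$ curves of any decomposition of $S$ have finite order in $G$. If $S$ is orientable, then at most $3m-1$ do.
\end{Theorem}

\begin{proof}
Enlarge the decomposition to a pants decomposition. A curve of finite order in $G$ is dead, since $Q$ is torsion-free. Proposition \ref{count} gives $e\le 3\ell\le 3m$, which is the first assertion.

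Suppose that $S$ is orientable and that $e=3m$. Then $e>0$ and $r=0$, and no dead curve lies in $\partial S$. So each piece adjacent to a dead curve is dead, and so are all curves adjacent to that piece. As $S$ is connected, every curve of the decomposition is dead. In particular $S$ is closed. If its genus is $g$, then $3m=e=3g-3$, so $m=g-1$.

However, the curves of a pants decomposition span a subspace of dimension $g$ in $H_1(S;\Q)$. Dead curves vanish in $H_1(G;\Q)$, so this subspace lies in the span of $\a_1,\dots,\a_m$. Hence $m\ge g$, a contradiction.
\end{proof}

\section{The Freiheitssatz}\label{frei}

The dead curves account for $\ell$ dimensions of $W$. We now show that each remaining dimension costs at most one more piece.

\begin{Proposition}\label{discard}
Let $\C$ be any decomposition of $S$. There is a set $\mathcal{E}$ of at most $m-\ell$ undamaged pieces with the following property. If $Y\ne S$ is a connected union of undamaged pieces, none of which belongs to $\mathcal{E}$, then $\pi_1(Y)\to G$ is injective.
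\end{Proposition}

\begin{proof}
Let $V$ be the direct sum of the spaces $H_1(P,\partial P)$ over the undamaged pieces $P$. Let $\rho$ be the composite
$$H_1(S)\to H_1(S,C)=\bigoplus_{P}H_1(P,\partial P)\to V,$$
in which the sum is over all pieces and the last map is the projection. Then $\rho(L)=0$. Since $L\subset W$, it follows that $\dim\rho(W)\le m-\ell$.

Any nonzero subspace of $V$ has nonzero projection to some summand, and the kernel of that projection is a subspace of smaller dimension. Starting from $\rho(W)$ and repeating this step, we find a set $\mathcal{E}$ of at most $m-\ell$ undamaged pieces such that an element of $\rho(W)$ is zero as soon as all its components indexed by $\mathcal{E}$ are zero.

Let $Y$ be as in the statement. No curve in $Y\cap C$ is dead, so $H_*(Y\cap C)=0$, and
$$H_1(Y)\cong H_1(Y,Y\cap C)=\bigoplus_{P\subset Y}H_1(P,\partial P).$$
Let $i:H_1(Y)\to H_1(S)$ be induced by inclusion. Under this isomorphism, $\rho i$ is the inclusion of the displayed summands in $V$.

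Suppose that $z\in H_1(Y)$ vanishes in $H_1(X)$. Then $i(z)\in W$, so $\rho i(z)\in\rho(W)$. The components of $\rho i(z)$ indexed by $\mathcal{E}$ are zero, because $Y$ contains no member of $\mathcal{E}$. Hence $\rho i(z)=0$, and so $z=0$.

Thus $H_1(Y)\to H_1(X)$ is injective. Since $Y$ is a proper subsurface of the connected surface $S$, its boundary is nonempty, and Lemma \ref{inj} applies.
\end{proof}

\begin{Theorem}\label{main}
For any decomposition of $S$, one can discard at most $2m$ pieces so that the set of remaining pieces is injective.
\end{Theorem}

\begin{proof}
Enlarge the given decomposition to a pants decomposition $\C$, and apply Propositions \ref{count} and \ref{discard} to $\C$. Mark the damaged pairs of pants and the members of $\mathcal{E}$. The number marked is at most
$$2\ell+(m-\ell)=m+\ell\le 2m.$$
If none has been marked, mark one arbitrarily.

Discard those pieces of the original decomposition that contain a marked pair of pants. There are at most $2m$ of them. Each component of the union of the remaining pieces is a connected union of unmarked pairs of pants, and is not the whole of $S$. By Proposition \ref{discard}, its fundamental group embeds in $G$.
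\end{proof}

\begin{Theorem}\label{live}
If every curve of the decomposition has infinite order in the abelianization of $G$, then it is enough to discard at most $m$ pieces.
\end{Theorem}

\begin{proof}
Apply Proposition \ref{discard} to the given decomposition, without enlarging it. Every curve has nontrivial image in $Q_1$, so no curve is dead and no piece is damaged. Discard the members of $\mathcal{E}$, or one arbitrary piece if $\mathcal{E}$ is empty.
\end{proof}

By Lemma \ref{inj}, the subgroups found in both theorems embed even in the residually soluble quotient $Q$ of $G$.

\section{Examples}\label{ex}

In the first two examples, $S$ is closed and orientable of genus $g\ge2$.

\medskip\noindent{\bf Example}
Let $1\le m<g$, and let $\b$ be a simple closed curve that cuts off a subsurface $T$ of genus $m$. Choose disjoint simple closed curves $\a_1,\dots,\a_m$ that cut $T$ into a sphere with $2m+1$ holes. Enlarge $\{\a_1,\dots,\a_m,\b\}$ to a pants decomposition of $S$.

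The fundamental group of the holed sphere is normally generated by its $2m$ boundary circles other than $\b$. Hence every curve of the decomposition that lies in $T$, including $\b$, is trivial in $G$. There are $3m-1$ such curves. They are adjacent to the $2m-1$ pairs of pants in $T$ and to one pair of pants outside $T$, and none of these $2m$ pieces is $\pi_1$-injective in $G$. So the bound $2m$ in Theorem \ref{main} and the bound $3m-1$ in Theorem \ref{curves} are attained for every $m$.

In particular, if $m\le g-2$ then every pants decomposition of $S$ has a pair of pants whose group embeds in $G$, whatever the relators are, and this fails for $m=g-1$.

\medskip\noindent{\bf Example}
Take a pants decomposition of $S$ in which every curve is non-separating, and let $m\le 2g-2$. Choose $m$ of the pieces, and let $\a_j$ be the commutator of a free basis of the fundamental group of the $j$th. Then $G$ has the same abelianization as $\pi_1(S)$, so Theorem \ref{live} applies. All $m$ chosen pieces have to be discarded.

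\medskip
Finally, the count in Proposition \ref{count} is special to surfaces. No bound in terms of $m$ holds for limit groups, even for $1$-acylindrical splittings with free vertex groups and cyclic edge groups.

\medskip\noindent{\bf Example}
Let $F$ be free on $a,b$, and put $u_i=ab^iab^{-i}$ for $1\le i\le n$. These words are not proper powers, and none is conjugate to another or to the inverse of another. So the subgroups $\<u_i\>$ form a malnormal family in $F$.

Form a star of groups with centre $F$ and with $n$ further copies $F_1,\dots,F_n$ of $F$ as leaves, identifying $u_i\in F$ with its copy in $F_i$. This splitting is $1$-acylindrical. Its fundamental group $\G$ embeds in
$$\<F,t_1,\dots,t_n\mid [t_1,u_1],\dots,[t_n,u_n]\>$$
by sending $F_i$ to $t_iFt_i^{-1}$, as one sees from Britton's Lemma. The latter group is an iterated extension of centralizers of $F$, so $\G$ is a limit group (see for example \cite{CG}).

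Each $u_i$ lies in the normal closure of $a$. Thus the single relator $a\in F$ kills every edge group, and none of the $n+1$ vertex groups embeds in $\G/N(a)$.

\end{document}
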